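\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Marginal resonances and the onset of intermittency\\
in the adiabatic motion near a separatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parameter value at which an integer marginal resonance joins the
chaotic layer of Chirikov's separatrix map is determined rigorously for
small perturbation frequency $\lambda$. With $\ell=\ln(1/\lambda)$, bursts
of the relative energy through the resonance of order $m$ become possible at
\[
c=2\pi m+\lambda\ln\frac2\lambda
+\frac{\lambda^3\ell^3}{4\pi^2}\left(\ell-5\ln\ell+C_*\right),
\qquad 15.05<C_*<15.09 .
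\]
The first two terms were known from integrable approximations. They are
proved here to be a one-sided bound for every $\lambda$. The other three are
new. They are obtained by showing that the return map along the last
invariant circle converges to the standard map. The constant $C_*$ is
expressed through the critical parameter of that map.
\end{abstract}

\section{Introduction}

Intermittency in a Hamiltonian system often takes the form of long quiet
intervals interrupted by large excursions of an action variable. Near a
separatrix, such bursts appear when a resonance at the border of the chaotic
layer, a marginal resonance, becomes connected with the layer.

Shevchenko~\cite{S98} derived a condition for this event in the separatrix
map~\cite{C79}. He required the pendulum separatrix of the resonance to touch
the estimated border of the layer. Vecheslavov~\cite{V02} studied the border
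at low frequencies by means of resonance invariants. Soskin, Mannella and
Yevtushenko~\cite{SMY08} matched the map to a continuous resonance
Hamiltonian, and Soskin and Mannella~\cite{SM09} obtained in this way the
leading adiabatic asymptotics, with estimates of the size of the corrections.
Shevchenko~\cite{S12} put the adiabatic condition in the form
$c=2\pi m+\lambda\ln(2/\lambda)$. All these results describe the marginal
resonance by an integrable model, and they are not proofs.

In this paper the onset of bursts is treated as the destruction of the last
invariant circle between the separatrix and the resonance. The adiabatic
condition is proved, and three further terms are found. An integrable model
cannot give them, because they are governed by an exponentially small energy
kick and by the critical parameter of the standard map.

Several ideas are borrowed. The location of a chaos border by a local
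standard map is due to Chirikov~\cite{C79}, and was developed mathematically
for near-integrable maps by Treschev~\cite{T98}. The evaluation of an
exponentially small effect near a complex singularity comes from the theory
of separatrix splitting~\cite{GL01}.

\section{The separatrix map}

Consider the separatrix map
\begin{equation}
y_{n+1}=y_n+\sin x_n,\qquad
x_{n+1}=x_n-\lambda\ln|y_{n+1}|+c\pmod{2\pi}.
\label{sm}
\end{equation}
Here $y=w/W$ is the relative energy in units of the kick amplitude $W$,
$c=\lambda\ln(32/W)$, and $\lambda$ is the perturbation frequency in units of
the frequency of small oscillations. By the symmetry
$(x,y)\mapsto(x+\pi,-y)$ it suffices to study $y>0$. Fix an integer $m$ and put
\[
u=\lambda y,\qquad
a=\lambda\exp\frac{c-2\pi m}{\lambda}=\frac{32\lambda}{W}\,e^{-2\pi m/\lambda}.
\]
Then the map becomes
\begin{equation}
S:\qquad u'=u+\lambda\sin x,\qquad x'=x+\lambda\ln(a/u').
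\label{S}
\end{equation}
The resonance of order $m$ has its centre at $(0,a)$ and its saddle at
$(\pi,a)$. The map is exact: $u'dx'-u\,dx=d\Sigma$, where
$\Sigma=-\lambda\cos x-\lambda u'$.

A {\it barrier} is a rotational (non-contractible) invariant circle of $S$
contained in $0<u\le a$.

Three classical results are used. The first two are Birkhoff's theorems for
exact twist maps of the cylinder~\cite{Ma84,Me92}. The third is Moser's small
twist theorem~\cite{Mo62,O01}.
\begin{itemize}
\item[(B1)] A rotational invariant circle is a Lipschitz graph.
\item[(B2)] If no orbit goes from $u<u_1$ to $u>u_2$, there is a rotational
invariant circle in $u_1\le u\le u_2$.
\item[(M)] There are $r$ and $\delta>0$ with the following property. Let
$\omega\in\mathbb R$, $0<\gamma\le1$ and $\|f_{1,2}\|_{C^r}<\delta$. If every
rotational circle in $|J|\le1$ meets its image under
$(\varphi,J)\mapsto(\varphi+\omega+\gamma(J+f_1),\,J+\gamma f_2)$, then this
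map has a rotational invariant circle.
\end{itemize}
To apply (B1) and (B2) to $S$, continue $\ln u$ linearly below a small
$\varepsilon>0$ and far above $a$.

This gives an exact alternative. If a barrier exists, orbits starting below
it never reach $u>a$. If none exists, then for every $\varepsilon>0$ some
orbit of~(\ref{sm}) goes from $u<\varepsilon$ to $u>a$. Indeed, (B2) gives
such an orbit of the modified map, and from its last visit to $u<\varepsilon$
until it reaches $u>a$ it is an orbit of $S$. Thus bursts through the
resonance are possible exactly when there is no barrier.

\section{A condition for intermittency}
\label{cond}

Let $K_+$ be the supremum of the values of $K$ for which the standard map
\begin{equation}
J'=J+K\sin\vartheta,\qquad \vartheta'=\vartheta+J'
\label{st}
\end{equation}
has a rotational invariant circle. Let $K_-$ be the corresponding supremum
for analytic circles on which the motion is analytically conjugate to a
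Diophantine rotation. The computer-assisted theorems of Figueras, Haro and
Luque~\cite{FHL17} and of MacKay and Percival~\cite{MP85} give
\begin{equation}
0.9716\le K_-\le K_+\le 63/64 .
\label{Kpm}
\end{equation}
Both numbers are expected to equal Greene's constant
$0.971635\ldots$~\cite{G79}, but this is not assumed. Put
$\ell=\ln(1/\lambda)$ and
\begin{equation}
a_K(\lambda)=2+\frac{\lambda^2\ell^3}{2\pi^2}
\left(\ell-5\ln\ell+4+2\ln\frac{8\pi^3}{K}\right).
\label{aK}
\end{equation}

\begin{theorem}
{\rm(i)} For every $\lambda>0$ there is no barrier if $a\le2$.

{\rm(ii)} Let $0<K'<K_-$ and $K''>K_+$. For all sufficiently small $\lambda$,
there is no barrier if $a\le a_{K''}(\lambda)$, and there is a barrier if
$a\ge a_{K'}(\lambda)$.
\end{theorem}

By~(\ref{Kpm}), the number $4+2\ln(8\pi^3/K_\pm)$ lies between $15.058$ and
$15.085$. Since $c=2\pi m+\lambda\ln(a/\lambda)$, every transition between
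the two regimes occurs, for small $\lambda$, at
\begin{equation}
c=2\pi m+\lambda\ln\frac2\lambda
+\frac{\lambda^3\ell^3}{4\pi^2}\left(\ell-5\ln\ell+C_*\right),
\qquad 15.05<C_*<15.09 .
\label{ct}
\end{equation}
If $K_-=K_+$, then $C_*\to4+2\ln(8\pi^3/K_+)$.

For comparison, the tangency condition of~\cite{S98} reads
$a=(1+\sqrt{1+\lambda^2})^2$. It tends to $4$, so in the adiabatic limit it
underestimates the critical $W$ by a factor of two. The condition
of~\cite{SM09,S12} reads $a=2$. It is correct to leading order, and its error
is $\lambda^2\ell^4/(2\pi^2)$.

Part (i) follows from a Hamilton--Jacobi identity of the kind familiar in
Aubry--Mather theory.

\begin{lemma}
\label{HJ}
Let $u=\psi(x)$ be a barrier, and let $x'=g(x)$ be the motion on it. Then
$\psi(g(x))\le a-1-\cos x$ for all $x$.
\end{lemma}

\begin{proof}
Put $U(x)=\psi(g(x))=\psi(x)+\lambda\sin x$. Then
$g(x)=x+\lambda\ln(a/U)\ge x$, and $g$ is increasing. The Lipschitz function
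\[
Q(x)=U(x)+\cos x+\frac1\lambda\int_x^{g(x)}\psi(s)\,ds
\]
is constant, because $Ug'=U-\lambda U'$ gives $Q'=0$ almost everywhere. For
$\pi\le s\le g(\pi)$ one has $g^{-1}(s)\le\pi$, so
\[
\psi(s)=a\,e^{-(s-g^{-1}(s))/\lambda}\le a\,e^{-(s-\pi)/\lambda}.
\]
Integration gives $Q(\pi)\le U(\pi)-1+(a-U(\pi))=a-1$. The integral in $Q$ is
non-negative, and the lemma follows.
\end{proof}

At $x=0$ the lemma gives $a>2$, which is part (i).

The mechanism of part (ii) is as follows. A barrier must pass above the
singular line $u=0$ near $x=0$, and below the saddle at $x=\pi$. The first
passage gives an energy kick, which grows as the barrier approaches $u=0$.
The second gives a twist, which grows as it approaches the saddle. Their
product is the parameter of a standard map. The barrier survives as long as
the product can be kept subcritical.

Sections~\ref{outer}--\ref{red} compute the twist and the kick. There
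$\lambda\to0$ and
\[
0<\Delta=a-2\le\lambda^{5/4},\qquad T=\lfloor\lambda^{-1/4}\rfloor .
\]
The letter $C$ denotes constants, and $A\asymp B$ means that $A/B$ lies
between two positive constants.

\section{Motion far from the singular line}
\label{outer}

Introduce the synchronized phase $q=x-\frac\lambda2\ln(a/u)$. In the
variables $(q,u)$, the map $S$ is a St\"ormer--Verlet step of size $\lambda$
for
\[
H=-\cos q-u\left(1+\ln\frac au\right),\qquad
\dot u=\partial_qH,\quad \dot q=-\partial_uH .
\]
The reflection $q\mapsto-q$ conjugates $S$ to $S^{-1}$. Truncation of the
Baker--Campbell--Hausdorff series at order $2k$ gives the modified Hamiltonian
\[
\cH=H+\sum_{j=1}^k\lambda^{2j}H_j,\qquad
H_1=\frac{\sin^2q}{12u}-\frac{\cos q\,\ln^2(a/u)}{24}.
\]
Each $H_j$ is a combination of iterated Poisson brackets of the two terms of
$H$. It is even in $q$ and vanishes to second order at $(\pi,a)$. Hence $\cH$
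has a saddle there, with value $1-a$. Let $\phi^t$ be the flow of
$\lambda\cH$, and put
\[
I=\frac{\cH+1}{\lambda^2},\qquad d=\cH-(1-a)=\Delta+\lambda^2I .
\]

Take a real point with $\lambda^{3/2}\le u\le10$ and
$|\sin q|\le\ell\sqrt u$. Consider around it the complex polydisc of radii
$\sqrt u/4$ in $q$ and $u/4$ in $u$. In units of these radii, the shears
composing $S$ have size $O(\epsilon)$, where
$\epsilon=\lambda\ell/\sqrt u\le\lambda^{1/4}\ell$. The usual Cauchy
estimates of backward error analysis~\cite{BG94,HLW06} then give, in the
polydisc,
\begin{equation}
\lambda^{2j}H_j=O(\epsilon^{2j}\ell u),\qquad S-\phi^1=O(\epsilon^{2k+3}).
\label{bea}
\end{equation}
The symbol $O(\lambda^\infty)$ denotes a quantity which, with any prescribed
number of derivatives, can be made smaller than any prescribed power of
$\lambda$ by taking $k$ large. One fixed large $k$ suffices for the whole
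proof.

\begin{lemma}
\label{out}
Let $|I|\le\ell^6$, $|d|\ge\lambda^{10}$ and $q_*\asymp\lambda\ell T$. Start
at $q=q_*$ on the lower branch of this level of $\cH$.

{\rm(a)} If $d<0$, the flow reaches $u>a+1$. If $d>0$, it passes below the
saddle and reaches $q=2\pi-q_*$ at a time $N$. In both cases this takes a time
$O(\ell/\lambda)$, during which $S^n-\phi^n=O(\lambda^\infty)$.

{\rm(b)} For $d>0$, and also for complex $d$ with $|\arg d|\le1$,
\begin{equation}
\frac{\partial N}{\partial d}=-\frac{\sqrt2+o(1)}{\lambda d}.
\label{twist}
\end{equation}
\end{lemma}

\begin{proof}
The shape of the level curves is read off from $H$ and~(\ref{bea}). On them
$u\ge\lambda^{3/2}$ and $\sin^2q\le C\ell u$, so~(\ref{bea}) applies.

In a fixed neighbourhood of the saddle, $\cH$ is analytic uniformly in
$\lambda$, with Hessian $\mathrm{diag}(-1,1/a)+O(\lambda^2)$. By the normal
form at a saddle, the time spent there is
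$\lambda^{-1}[-\nu(d)\ln|d|+\nu_1(d)]$, where $\nu$ and $\nu_1$ are bounded
and holomorphic, and $\nu(0)=\sqrt a+O(\lambda^2)$.

The rest of $N$ is $2\lambda^{-1}\int dq/(-\partial_u\cH)$, taken from $q_*$
to that neighbourhood. The integrand is bounded and holomorphic in $d$ on a
disc of radius $\asymp q^2$. The derivative of this part is therefore
$O(1/(\lambda q_*))=O(\lambda^{-7/4})$, which is $o(1/(\lambda|d|))$. This
proves~(b) and the bound on the time.

Measure tangent vectors by $|\delta q|+|\delta u|/\sqrt u$. Their logarithmic
growth rate under the flow is at most $C(\lambda/\sqrt u+|\dot u|/u)$. For
small $u$ one has $|\dot u|\ge\lambda\sqrt u$, and $u$ has at most two
intervals of monotonicity. So the integral of the rate is at most $C\ell$,
with $C$ independent of $k$. Errors are thus amplified by at most
$\lambda^{-C}$. By~(\ref{bea}), $S^n-\phi^n$ is as small as required on a
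complex neighbourhood whose radius is a fixed power of $\lambda$. Cauchy's
inequalities bound its derivatives.
\end{proof}

\section{Motion in the vicinity of the singular line}
\label{inner}

Put $p=q/\lambda$, $\xi=x/\lambda$, $\eta=u/\lambda^2$, and
\[
L=\ln\frac a{\lambda^2},\qquad F(\eta)=L-\ln\eta,\qquad G(\eta)=\eta(1+F).
\]
With $F_n=F(\eta_n)$, the map is
\begin{equation}
\xi_n=p_n+\tfrac12F_n,\qquad
\eta_{n+1}=\eta_n+\lambda^{-1}\sin\lambda\xi_n,\qquad
p_{n+1}=\xi_n+\tfrac12F_{n+1}.
\label{in}
\end{equation}
An orbit is followed from an entry, where $-p\asymp\ell T$ and
$\eta\asymp\ell T^2$, to the mirror-image exit. At both places~(\ref{bea})
gives $I=\cE+o(1)$, where
\[
\cE=\frac{p^2}2-G(\eta)-\frac{F^2}{24}+\frac{p^2}{12\eta}.
\]

Consider one step, with indices $0$ and $1$. Let bars denote the means of the
two values, and put $\kappa=\eta_1-\eta_0$, $D=F_0-F_1$ and
$r=\kappa/\bar\eta$. Then
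$G(\eta_1)-G(\eta_0)=\kappa+\kappa\bar F-\bar\eta D$. This gives the identity
$\cE_1-\cE_0=(\xi_0-\kappa)\bar F+R$, where
\begin{equation}
R=\left(\bar\eta-\frac{\bar F}6\right)D-\kappa
+\frac1{12}\left(\frac{p_1^2}{\eta_1}-\frac{p_0^2}{\eta_0}\right).
\label{R}
\end{equation}
The difference $\xi_0-\kappa$ is $O(\lambda^2|\xi_0|^3)$. Its total effect on
$\cE$ over $O(T)$ steps is $O(\lambda\ell^4)$, and it is omitted from the
estimates below.

Suppose $|r|\le1$, $|\bar\eta|\ge1$ and $\bar F=O(\ell)$. One has
$D=r+r^3/12+O(r^5)$, $\eta_0\eta_1=\bar\eta^2(1-r^2/4)$ and
$p_{0,1}=\xi_0-D/4\mp\bar F/2$. Hence the last bracket in~(\ref{R}) equals
$2\bar Fr-\bar\eta r^3$, up to the terms on the right of~(\ref{Rb}). The
leading terms of $R$ cancel, and
\begin{equation}
|R|\le C\left(|\bar\eta r^5|+\ell|r|^3+\ell^2|r/\bar\eta|\right).
\label{Rb}
\end{equation}

The orbits will be close to scaled parabolas. For $\tau\ge0$ put
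\[
h(s)=\tfrac12(s^2+\tau^2),\qquad \rho(s)=\min|s\pm i\tau| .
\]
Let $R^0(s)$ be the value of~(\ref{R}) for $\eta_0=h(s)$, $\eta_1=h(s+1)$,
$p_0=s$, $p_1=s+1$, $\bar F=1$ and $D=\ln(\eta_1/\eta_0)$. The same
cancellation gives $R^0=O((1+\tau)\rho^{-3})$ for large $\rho$. Therefore
\[
M_\tau(t)=\sum_{n\in\mathbb Z}R^0(t+n)
\]
is an odd function of period $1$. It is holomorphic in $|\Im t|<\tau$ and,
even for $\tau=0$, real-analytic on $(0,1)$.

The function $R^0$ is the sum of $-s\ln h(s)$, a polynomial, and a difference
$\chi(s+1)-\chi(s)$. The last two do not contribute to its Fourier transform
at the frequency $2\pi$. The transform of $\ln(s^2+\tau^2)$ at $\omega>0$ is
$-2\pi e^{-\omega\tau}/\omega$. Differentiation in $\omega$ gives
\begin{equation}
\int_0^1M_\tau(t)e^{2\pi it}dt=i\left(\tau+\frac1{2\pi}\right)e^{-2\pi\tau}.
\label{four}
\end{equation}
So $M_\tau$ is never constant. For large $\tau$ it is $O(\tau)$ in
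$|\Im t|\le\tau-2$, which bounds the higher harmonics. Hence
\begin{equation}
M_\tau(t)=2\tau e^{-2\pi\tau}\bigl(\sin2\pi t+o(1)\bigr),
\qquad |\Im t|\le1,\quad \tau\to\infty.
\label{Mas}
\end{equation}

The next lemma deals with real orbits, which may come very close to $u=0$.

\begin{lemma}
\label{real}
Fix $\gamma>0$. Let $-2L\le\xi_{-1}\le-\gamma L$ and $0<\eta_0\le\ell^4$. Then
for $1\le j\le3T$,
\[
-\xi_{-j}\asymp\ell j,\qquad \eta_{-j}\asymp\eta_0+\ell j^2,\qquad
\cE_{-j}-\cE_{-j-1}=O(\ell/j^3).
\]
The value $I^-$ of $I$ at $j=T$ satisfies
\begin{equation}
\beta:=-2I^--\frac{L^2}{12}
=2L\eta_0-\left(\xi_{-1}+\frac L2\right)^2+O\bigl((\ell+\eta_0)\ln\ell\bigr).
\label{beta}
\end{equation}
\end{lemma}

\begin{proof}
One has $\xi_{-j-1}=\xi_{-j}-F_{-j}$ and
$\eta_{-j}=\eta_{-j+1}-\xi_{-j}+o(1)$. Also $\ell\le F\le L$ whenever
$1\le\eta\le C\ell T^2$. Induction gives the first two estimates. Then
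$r=O(1/j)$, and the third follows from~(\ref{Rb}) for large $j$ and
from~(\ref{R}) for bounded $j$. Thus $I^-=\cE_{-1}+O(\ell)$. Substitution of
$F_{-1}=L+O(\ln\ell)$ and $\eta_{-1}=\eta_0-\xi_{-1}+o(1)$ in $\cE_{-1}$
gives~(\ref{beta}).
\end{proof}

When $I=-b^2/2$ with $b/\ell\to\infty$, the kick is exponentially small in
$b/\ell$ and has to be computed in complex time. For this we construct a
reference solution.

Let $Z$ lie off the negative real axis, with $0<|Z|\le\lambda^{-2/3}$. Define
$\Phi(Z)$ as the solution of
\[
\Phi=L-\ln Z+\ln(1+\Phi),\qquad \Re\Phi\ge\ell,
\]
which exists by contraction. Then $F(\eta)=\Phi(G(\eta))$. Moreover
$|\Im\Phi|\le4$, $Z\Phi'=-1-1/\Phi$ and $Z^2\Phi''=O(1)$.

For $\ell\le b\le\ell^2$ put
\[
\Theta(p)=\int_0^p\frac{dp'}{\Phi((p'^2+b^2)/2)},\qquad
\tau(b)=\frac{\Theta(ib)}i .
\]
The domain of $\Theta$ is the disc $|p|\le\lambda^{-1/3}$, slit along the
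imaginary axis outwards from $\pm ib$. Expand $1/\Phi$ about $Z=b^2/2$, and
use $-\int_0^1\ln(1-v^2)\,dv=2-2\ln2$. This gives
$\tau=b/[\Phi(b^2/2)+2-2\ln2+o(1)]$. Therefore
\begin{equation}
\tau=\frac b{2\ell+\ln\ell-2\ln b+\ln2+2+o(1)},\qquad
\frac{d\tau}{db}=\frac{1+o(1)}{2\ell};
\label{tau}
\end{equation}
the second relation follows by differentiating
$\tau=b\int_0^1dv/\Phi(b^2(1-v^2)/2)$.

The slit disc is star-shaped about each of the points $\pm ib$. Hence
\begin{equation}
\Theta(p)\mp i\tau=(p\mp ib)\,\mu_\pm,
\label{mu}
\end{equation}
where $\mu_\pm$ is the mean of $1/\Phi$ on the segment from $\pm ib$ to $p$.
Always $|\mu_\pm|\le1/\ell$ and $\arg\mu_\pm=O(1/\ell)$. If the segment has
length at least $1$, then $|\mu_\pm|\asymp1/\ell$, because logarithmic
singularities are integrable. If also $|p|\le\ell^3$, then
$\mu_\pm=(1+o(1))/L$.

By~(\ref{mu}), $|\Im\Theta|\ge\tau$ on the slits, and $|\Theta|\gg T$ on the
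outer circle. So the inverse function $P(s)$ of $\Theta$, with $P(0)=0$,
continues holomorphically to $|\Re s|\le2T$, $|\Im s|<\tau$. Put
$Z(s)=(P^2+b^2)/2$, so that $P'=\Phi(Z)$. For $|\Im s|\le\tau-\frac12$,
relation~(\ref{mu}) and the bounds on $\Phi$ give
\begin{equation}
\begin{gathered}
|Z|\asymp\ell^2\rho(\rho+\tau),\qquad |\arg Z|\le\frac\pi2+o(1),\qquad
|P|\le C\ell(\rho+\tau),\\
|P'|\asymp\ell,\qquad P''=O(\rho^{-1}),\qquad P'''=O(\rho^{-2}).
\end{gathered}
\label{P}
\end{equation}
When $\rho$ is bounded and $\tau\to\infty$, they give more precisely
\begin{equation}
P\sim Ls,\qquad P'\sim L,\qquad Z\sim L^2h(s).
\label{Pn}
\end{equation}

Define the entry chart $z^-(t,I)$ as the image under $\phi^t$ of the point
with $p=P(-T)$ and energy $I$. Define the exit chart $z^+(t,I)$ as the
reflection of $z^-(-t,I)$. We use them for bounded $\Re t$,
$|\Im t|\le\tau-\frac23$ and $|I|\le\ell^5$. By~(\ref{bea}), the flow there
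satisfies $\dot p=\Phi((p^2+b^2)/2)+O(\lambda^{1/3})$. So in these charts
\begin{equation}
p=P\bigl(t\pm T+O(\lambda^{1/4})\bigr),\qquad \eta\sim Z/P'.
\label{chart}
\end{equation}

\begin{lemma}
\label{kick}
Let $b/\ell\to\infty$ and $b\le\ell^2$, and put $A=2b\,e^{-2\pi\tau(b)}$.
Uniformly for bounded $\Re t$, $|\Im t|\le1$ and complex $I$ with
$|I+b^2/2|\le\ell$,
\[
S^{2T}z^-(t,I)=z^+\bigl(t+o(1),\ I+A\sin2\pi t+o(A)\bigr).
\]
For real data the orbit stays in $\eta>0$.
\end{lemma}

\begin{proof}
{\it Step 1: the orbit follows the reference solution.} In this step we allow
$|\Im t|\le\tau-1$ and $|I+b^2/2|\le\ell^2$. Number the orbit from $-T$ to
$T$, and put $\rho_n=\rho(t+n)$. Note that $\sum\rho_n^{-2}\le C$. We prove
by induction that
\begin{equation}
p_n=P(\theta_n),\qquad |\theta_n-t-n|\le\tfrac14,\qquad
\left|\frac{\eta_nP'(\theta_n)}{Z(\theta_n)}-1\right|\le\tfrac14 .
\label{ind}
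\end{equation}
For $n=-T$ this follows from~(\ref{chart}). Suppose it holds for all $j\le n$.

By~(\ref{P}), $|\eta_j|\asymp\ell\rho_j(\rho_j+\tau)$ and
$|\arg\eta_j|\le2\pi/3$. Use~(\ref{Rb}) when $\rho_j$ is large, and~(\ref{R})
when it is bounded. In both cases
\begin{equation}
|R_j|\le C\ell\tau\rho_j^{-3}\qquad(j<n).
\label{Rj}
\end{equation}
Since $\tau\le\ell$, it follows that $\cE_j=-b^2/2+O(\ell^2)$. The last two
terms of $\cE_j$ are also $O(\ell^2)$. Hence
$G(\eta_j)=Z(\theta_j)+O(\ell^2)$, and so
\begin{equation}
F_j=P'(\theta_j)+O\!\left(\frac1{\rho_j(\rho_j+\tau)}\right),\qquad
\eta_j\sim\frac{Z(\theta_j)}{P'(\theta_j)} .
\label{sharp}
\end{equation}
Now~(\ref{in}) gives
\[
P(\theta_{j+1})-P(\theta_j)
=\tfrac12\bigl[P'(\theta_j)+P'(\theta_{j+1})\bigr]+O(\rho_j^{-2}).
\]
By the trapezoidal rule and~(\ref{P}), the left side equals the same
half-sum multiplied by $\theta_{j+1}-\theta_j$, with an error
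$O(\rho_j^{-2})$. Thus $\theta_{j+1}-\theta_j=1+O(\ell^{-1}\rho_j^{-2})$.
Summation gives
\begin{equation}
\theta_n=t+n+O(1/\ell).
\label{clock}
\end{equation}

For the next point,~(\ref{in}) and~(\ref{sharp}) give
\[
\eta_{n+1}=\frac{(p_n+F_n)^2+b^2}{2F_n}+o(\eta_n),\qquad
p_n+F_n=P(\theta_n+1)+O(1).
\]
Hence $\eta_{n+1}\sim Z(\theta_n+1)/P'(\theta_n+1)$. Then
$F_{n+1}=F_n+O(1)$, and $p_{n+1}=P(\theta_n+1+O(1/\ell))$. This
is~(\ref{ind}) for $n+1$.

By~(\ref{chart}),~(\ref{Rj}) and~(\ref{clock}), the last point is
$z^+(t+O(1/\ell),I+f(t,I))$, where $f$ is holomorphic and $f=O(\ell\tau)$.

{\it Step 2: the kick near the singularities.} Let $\Im t=\pm(\tau-2)$. For
bounded $\rho_n$, relations~(\ref{Pn}),~(\ref{sharp}) and~(\ref{clock}) give
$R_n=LR^0(t+n)+o(\ell\tau)$. The other terms are controlled by~(\ref{Rj}).
Therefore the function $f_1=f-LM_\tau$ is $o(\ell\tau)$ on these two lines.

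{\it Step 3: return to the real axis.} At the entry and at the exit,
$S=\phi^1+O(\lambda^\infty)$. Step~1 and Cauchy's inequalities bound the
derivatives of $f$. Hence
\[
f_1(t+1,I)=f_1(t,I)+O(\lambda^\infty)
\]
for $|\Im t|\le\tau-2$ and $|I+b^2/2|\le\ell$. For $|\Im t|\le1$ write
\[
f_1(t)=\oint\frac{f_1(s)\,ds}{1-e^{-2\pi i(s-t)}},
\]
the contour being the boundary of the rectangle
$|\Re(s-t)|\le\frac12$, $|\Im s|\le\tau-2$. The vertical sides cancel up to
$O(\lambda^\infty)$. The kernel is $O(e^{-2\pi\tau})$ on the top side and
$1+O(e^{-2\pi\tau})$ on the bottom side. The integral of $f_1$ along the
bottom side is independent of $t$ up to $O(\lambda^\infty)$.

Since $L\tau\sim b$ and $A\ge\lambda^4$, Step~2 and~(\ref{Mas}) give
\[
f=f_0(I)+A\sin2\pi t+o(A).
\]
Finally, by~(\ref{clock}) and Rouch\'e's theorem, $p_0=0$ for some
$t_0=O(1/\ell)$. That orbit is symmetric under the reflection, and $\cH$ is
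even in $q$. So $f(t_0,I)=0$, and $f_0=o(A)$.
\end{proof}

\section{Reduction to the standard map}
\label{red}

For the level $I=-b^2/2$, put
\begin{equation}
d=\Delta-\frac{\lambda^2b^2}2,\qquad
\mathcal K(b)=\frac{2\sqrt2\,\pi\lambda A}d
=\frac{4\sqrt2\,\pi\lambda b\,e^{-2\pi\tau(b)}}d .
\label{Kb}
\end{equation}
Let $N$ be the time of Lemma~\ref{out} on this level, with
$q_*=\lambda P(T)$, and let $n=\lfloor N\rfloor$. In the entry chart use the
coordinates
\[
\vartheta=2\pi t,\qquad
J=2\pi\left[n-N+\frac{\sqrt2\,\lambda}d\left(I+\frac{b^2}2\right)\right].
\]

\begin{lemma}
\label{ret}
Let $b/\ell\to\infty$, $b\le\ell^2$, $d\ge\lambda^4$ and $\mathcal K(b)\to K$.
After an $O(\lambda^\infty)$ change of the chart, $S^{2T+n}$ induces a map
$\Pi$ of the cylinder $(\vartheta\bmod2\pi,J)$, defined for bounded $J$. This
map converges to~(\ref{st}) in $C^r$ on compact sets, for any prescribed $r$.
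Every rotational circle meets its image under $\Pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{kick}, the first $2T$ steps change $J$ by
$K\sin\vartheta+o(1)$ and $\vartheta$ by $o(1)$. Next,
\[
\phi^nz^+(t,I)=z^-(t+n-N(I),I)
\]
up to a shift of $q$ by $2\pi$. By~(\ref{twist}), this adds $J+o(1)$ to
$\vartheta$. Both estimates hold in complex neighbourhoods, so they hold with
derivatives. Lemma~\ref{out}(a) allows $\phi^n$ to be replaced by $S^n$.

In the chart, $S$ is the shift $t\mapsto t+1$ up to $O(\lambda^\infty)$. On
$0\le t\le1$, interpolate with a smooth cutoff between $z^-(t,I)$ near $t=0$
and $Sz^-(t-1,I)$ near $t=1$. Extend the result by $S$. In the new chart $S$
is exactly the shift. Since $S^{2T+n}$ commutes with $S$, it descends to the
cylinder.

A rotational circle on this cylinder lifts to an arc $\gamma$ from some point
$z$ to $Sz$. The number $\int_\gamma u\,dx-\Sigma(z)$ is unchanged by $S$ and
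by the shift of $x$ by $2\pi$. For two disjoint circles, these numbers differ
by the area between the circles, by Stokes' theorem. So a circle cannot be
disjoint from its image.
\end{proof}

It remains to minimize $\mathcal K$. Let $a=a_K(\lambda)$, and write
$\Delta=\lambda^2B^2/2$. Then~(\ref{aK}) and~(\ref{tau}) give
\begin{align*}
B&=\frac\ell\pi\left(\ell-\frac52\ln\ell+\ln\frac{8\pi^3e^2}K+o(1)\right),\\
2\pi\tau(B)&=\ell-\ln\ell+\ln\frac{4\sqrt2\,\pi^2e}K+o(1).
\end{align*}
Put $b=B-\zeta\ell/\pi$. By~(\ref{tau}) and~(\ref{Kb}), for $\ell\le b<B$,
\begin{equation}
\mathcal K(b)=(K+o(1))\,\frac{2b}{B+b}\,\frac{e^{\zeta(1+o(1))-1}}\zeta .
\label{Kz}
\end{equation}
The ratio $\mathcal K/K$ tends to infinity if $\zeta\to0$ or
$\zeta\to\infty$; the factor $2b/(B+b)$ is small only when $\zeta\asymp\ell$,
and it is then at least of order $1/\ell$. The minimum of
$e^{\zeta-1}/\zeta$ is $1$, attained at $\zeta=1$. Hence
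\begin{equation}
\min_b\mathcal K(b)=K+o(1)\qquad\mbox{when }a=a_K(\lambda).
\label{min}
\end{equation}
At fixed $b$, an increase of $a$ increases $d$, while~(\ref{tau}) shows that
$\tau$ changes only by $o(1)$. So $\mathcal K(b)$ decreases with $a$, up to a
factor $1+o(1)$.

\section{Existence and destruction of barriers}

We now prove part (ii) of the Theorem.

\subsection*{Existence}

First let $a_{K'}\le a\le2+\lambda^{5/4}$. Choose $K>K'$ such that~(\ref{st})
has an analytic circle with Diophantine rotation. Let $b_1=B-\ell/\pi$, with
$B$ computed for $a_{K'}$. By~(\ref{Kz}), $\mathcal K(b_1)\le K'+o(1)$. For
$b_2=\ell^2/(5\pi)$ one has
$\mathcal K(b_2)\ge\lambda^{6/5-5/4+o(1)}\to\infty$. So $\mathcal K(b)=K$ for
some $b\in(b_2,b_1)$. For this $b$ we have $d\ge\lambda^2$, and
Lemma~\ref{ret} applies.

Near the analytic circle, the Birkhoff normal form of~(\ref{st}) is
\[
(\varphi,J)\mapsto\bigl(\varphi+\omega+\alpha J+O(J^2),\ J+O(J^3)\bigr).
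\]
If the circle is parametrized by $\vartheta=X(\varphi)$, then $\alpha$ is the
mean of $1/[X'(\varphi)X'(\varphi+\omega)]$, and so $\alpha>0$. Rescale $J$
by a small fixed factor. Then (M) gives an invariant circle of $\Pi$ for all
small $\lambda$.

The iterates under $S$ of a lift of this circle form a closed invariant curve
that winds once round the original cylinder. By Lemmas~\ref{out}
and~\ref{kick}, the curve lies in $0<u<a$. It separates small $u$ from $u>a$,
so (B2) gives a barrier.

Now let $a\ge2+\lambda^{5/4}$, and put $v=u/a$. The map is a
St\"ormer--Verlet step for $-a^{-1}\cos q-v(1-\ln v)$. The
estimates~(\ref{bea}) hold uniformly in $a$, with $v$ in place of $u$,
wherever $|\sin q|/a\le\ell\sqrt v$. Consider the levels of the modified
Hamiltonian within $\lambda^{5/4}/10$ of $-1/2$. Their lower branches are
closed rotational curves that satisfy this inequality and lie in
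$\lambda^{3/2}\le v\le1-\lambda^{2/3}$. The derivative of the period with
respect to the energy is
\[
-\frac{1+o(1)}\lambda\int_0^{2\pi}\frac{dq}{v\ln^3(1/v)},
\]
which is bounded away from zero.

The angle--energy variables of this flow, and their inverses, are holomorphic
and bounded by powers of $1/\lambda$ in neighbourhoods whose size is a power
of $\lambda$. In these variables $S$ is $O(\lambda^\infty)$-close to an
integrable map whose twist is at least a power of $\lambda$. Since $S$ is
exact, (M) applies after the energy is rescaled by a power of $\lambda$. This
gives a barrier.

\subsection*{Destruction}

Suppose that barriers $\Gamma$ exist along a sequence $\lambda\to0$ with
$a\le a_{K''}$. By Lemma~\ref{HJ}, $a>2$. The same lemma gives
$\eta_0\le\ell^4$ for every orbit on $\Gamma$ with $|\xi_{-1}|\le2L$.

Take the point of $\Gamma$ with $\xi=-L/2$. Its preimage has $\xi\ge-3L/2$.
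Every orbit on $\Gamma$ meets the arc between these two points, so
Lemma~\ref{real} applies to all of them. Their entry energies satisfy
$|I^-|\le C\ell^5$, and are independent of the index $j\in[T/3,3T]$ up to
$O(\lambda^\infty)$. Let $d^-=\Delta+\lambda^2I^-$.

{\it The energy is almost constant on $\Gamma$.} Apply Lemma~\ref{out}
backwards in time. A value $d^-\le-\lambda^{10}$ is impossible, because the
orbit would reach $u>a$.

The motion on $\Gamma$ preserves order. Hence the numbers of steps that two
orbits need to pass back from $q=-q_*$ to $q=q_*-2\pi$ differ by $O(1)$.
By~(\ref{twist}), any two values $d^-\ge\lambda^{10}$ therefore have ratio
$1+O(\lambda)$. The values of $d^-$ on the arc form an interval.

The reflection of $\Gamma$ is also a barrier, so the same reasoning applies
to the exit energies $I^+$. Consequently
\begin{equation}
d^\pm>-\lambda^{10},\qquad
\osc I^\pm\le C\left(\frac{|d^\pm|}\lambda+\lambda^8\right)=o(1).
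\label{osc}
\end{equation}
Here $\osc$ is the oscillation over $\Gamma$, and $d^\pm$ may be taken on any
orbit.

Thus $\beta$ in~(\ref{beta}) is constant on $\Gamma$ up to $o(1)$. The orbit
with $\xi_{-1}=-L/2$ shows that $\beta\ge-C\ell\ln\ell$. After passing to a
subsequence, there are two cases.

{\it Case 1: $\beta/L^2\to\tau^2$, where $0\le\tau<\infty$.} Fix
$0<s<\frac12$, and take the orbit on $\Gamma$ with
$\xi_{-1}=(s-\frac12)L$. By~(\ref{beta}), $\eta_0\sim Lh(s)$ and
$p_0\sim Ls$. By~(\ref{in}), $\eta_n\sim Lh(s+n)$ and $p_n\sim L(s+n)$ for
each fixed $n$. Lemma~\ref{real} and its reflection bound the tails of
$\sum R_n$. Therefore
\[
(I^+-I^-)/L\to M_\tau(s).
\]
By~(\ref{osc}), $M_\tau$ is constant on $(0,\frac12)$. By analyticity it is
constant on $(0,1)$, which contradicts~(\ref{four}).

{\it Case 2: $\beta/L^2\to\infty$.} Write $I^-=-b^2/2$ for one orbit. Then
$b/\ell\to\infty$, and~(\ref{osc}) gives $b\le(1+o(1))\ell^2/\pi$. Hence
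$A\ge\lambda^{1+o(1)}$.

The barrier crosses the entry chart, with $I=-b^2/2+o(1)$, and takes there
all phases $0\le t\le1$. Apply Lemma~\ref{kick} at $t=\frac14$ and
$t=\frac34$. It shows that $\osc I^-+\osc I^+\ge A$, and that
$|d^+|\le C(|d|+\lambda^2A)$. With~(\ref{osc}), this gives
\[
A\le C\left(|d|/\lambda+\lambda A+\lambda^8\right).
\]
So $d\ge\lambda A/C\ge\lambda^4$, and $\mathcal K(b)$ is bounded.

Along a further subsequence, $\mathcal K(b)\to K$. By~(\ref{min}) and the
remark after it, $K\ge K''>K_+$. The barrier gives a rotational invariant
circle of $\Pi$, on which $J$ is bounded because of~(\ref{osc}). A Hausdorff
limit of these circles is compact and separates the ends of the cylinder. By
Lemma~\ref{ret}, it is invariant under~(\ref{st}). Then (B2) gives a
rotational invariant circle of the standard map with $K>K_+$, which is
impossible.

This completes the proof of the Theorem.

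\section{Conclusions}

Bursts through an integer marginal resonance are possible exactly when no
invariant circle separates the resonance from the unperturbed separatrix. For
every frequency, this is so when $c\le2\pi m+\lambda\ln(2/\lambda)$. At low
frequencies the bursts persist beyond this value, up to the
threshold~(\ref{ct}).

The shift has the unusual order $\lambda^3\ln^4\lambda$. The slow passage
near the saddle produces a twist so large that the kick must be reduced by a
factor of about $\lambda$. By Lemma~\ref{kick}, this requires
$b\sim\ell^2/\pi$, that is, an energy clearance
$\lambda^2b^2/2\sim\lambda^2\ell^4/(2\pi^2)$ from the singular line. The
chaos border is then that of the standard map, whose critical parameter fixes
the constant $C_*$.

The result has definite limits. It concerns the map~(\ref{sm}), and its
transfer to an underlying Hamiltonian system is not proved here. It
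establishes the existence of bursting orbits, and says nothing about their
statistics. Part (ii) is asymptotic, and no explicit range of $\lambda$ is
claimed. The remaining uncertainty in $C_*$ is the gap between $K_-$ and
$K_+$, and it would disappear if these two constants were proved to be equal.

\begin{thebibliography}{99}

\bibitem{S98} I.~I.~Shevchenko, Phys. Scr. {\bf 57}, 185 (1998);
arXiv:1605.08986.

\bibitem{C79} B.~V.~Chirikov, Phys. Rep. {\bf 52}, 263 (1979).

\bibitem{V02} V.~V.~Vecheslavov, Tech. Phys. {\bf 47}, 160 (2002).

\bibitem{SMY08} S.~M.~Soskin, R.~Mannella and O.~M.~Yevtushenko,
Phys. Rev. E {\bf 77}, 036221 (2008).

\bibitem{SM09} S.~M.~Soskin and R.~Mannella, Phys. Rev. E {\bf 80}, 066212
(2009); arXiv:0908.0459.

\bibitem{S12} I.~I.~Shevchenko, Phys. Rev. E {\bf 85}, 066202 (2012);
arXiv:1312.5564.

\bibitem{T98} D.~Treschev, Physica D {\bf 116}, 21 (1998).

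\bibitem{GL01} V.~G.~Gelfreich and V.~F.~Lazutkin, Russian Math. Surveys
{\bf 56}, 499 (2001).

\bibitem{Ma84} J.~N.~Mather, Ergodic Theory Dynam. Systems {\bf 4}, 301
(1984).

\bibitem{Me92} J.~D.~Meiss, Rev. Mod. Phys. {\bf 64}, 795 (1992).

\bibitem{Mo62} J.~Moser, Nachr. Akad. Wiss. G\"ottingen, Math.-Phys. Kl. II,
1 (1962).

\bibitem{O01} R.~Ortega, Adv. Nonlinear Stud. {\bf 1}, 14 (2001).

\bibitem{FHL17} J.-Ll.~Figueras, A.~Haro and A.~Luque, Found. Comput. Math.
{\bf 17}, 1123 (2017); arXiv:1601.00084.

\bibitem{MP85} R.~S.~MacKay and I.~C.~Percival, Commun. Math. Phys.
{\bf 98}, 469 (1985).

\bibitem{G79} J.~M.~Greene, J. Math. Phys. {\bf 20}, 1183 (1979).

\bibitem{BG94} G.~Benettin and A.~Giorgilli, J. Stat. Phys. {\bf 74}, 1117
(1994).

\bibitem{HLW06} E.~Hairer, C.~Lubich and G.~Wanner, {\it Geometric Numerical
Integration}, 2nd ed. (Springer, Berlin, 2006), Chap.~IX.

\end{thebibliography}

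\end{document}
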